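\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\f}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Homological descent by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of Geisser's descent theorems for
hyperenvelopes and $l$-hyperenvelopes. It is an induction on the
homological degree, based on one explicit bisimplicial scheme. It needs
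no \v Cech descent, no tower of coskeleta, no sheaf theory and no
flattening theorem.
\end{abstract}

\section{Introduction}
Fix a noetherian scheme $X$. Let $\f$ assign to each separated $X$-scheme
of finite type a chain complex of abelian groups concentrated in degrees
$\geq 0$, covariantly for proper maps. By an abstract blow-up square we
mean a cartesian square
\begin{equation}\label{square}
\begin{CD}
Z'@>>> T'\\
@VVV @VVV\\
Z@>>> T
\end{CD}
\end{equation}
in which $Z$ is a closed subscheme of $T$, and $T'\to T$ is proper and an
isomorphism over $T-Z$. Our standing hypothesis is that each such square
induces a distinguished triangle, that is, that the total complex of
\begin{equation}\label{mv}
\f(Z')\to \f(T')\oplus\f(Z)\to \f(T)
\end{equation}
is acyclic.

Let $l$ be a prime. A proper map $V\to Y$ is a \emph{proper cdh-cover}
(resp.\ \emph{proper ldh-cover}) if above each $y\in Y$ lies a point $v$
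with $[k(v):k(y)]$ equal to $1$ (resp.\ finite and prime to $l$). An
augmented simplicial scheme $Y_\bullet\to Y$ is a \emph{hyperenvelope}
(resp.\ \emph{$l$-hyperenvelope}) if $Y_n\to(\cosk_{n-1}Y_\bullet)_n$ is
such a cover for all $n\geq 0$. Here coskeleta are taken over $Y$, and the
target is $Y$ for $n=0$. We denote by $\f(Y_\bullet)$ the total complex of
the $\f(Y_n)$, $n\geq0$. We shall prove the two main theorems of Geisser
\cite{geisser}.

\begin{theorem}\label{main1}
If $X_\bullet\to X$ is a hyperenvelope, then $\f(X_\bullet)\to\f(X)$ is a
quasi-isomorphism.
\end{theorem}

\begin{theorem}\label{main2}
Suppose in addition that $\f$ takes values in complexes of
$\Z_{(l)}$-modules, and that every finite flat map $f:T'\to T$ of degree
$d$ prime to $l$ has a pull-back $f^*:\f(T)\to\f(T')$, compatible with base
change, such that $f_*f^*=d$ on homology. If $X_\bullet\to X$ is an
$l$-hyperenvelope, then $\f(X_\bullet)\to\f(X)$ is a quasi-isomorphism.
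\end{theorem}

Compatibility with base change means that the pull-backs commute with
proper push-forward in cartesian squares. The hypotheses are those used in
\cite{geisser}; Remarks \ref{rem1} and \ref{rem2} discuss other ways of
reading them.

Gillet \cite{gillet} proved descent for $K'$-theory along hyperenvelopes,
and Gillet and Soul\'e \cite[\S3]{gs} gave an axiomatic version. These
proofs and that of \cite{geisser} follow \cite[V$^{\rm bis}$]{sga4}; see
also \cite{conrad}. They first treat \v Cech nerves. They then climb the
tower of coskeleta, using a relative \v Cech nerve and simplicial
homotopies at each stage. This second part can be replaced by general
results on hypercoverings of sites, such as \cite[V, \S7]{sga4},
\cite[Cor.~A.9]{dhi} or \cite[\S6.5.3]{htt}, which then carry that part of
the work. For ldh-covers, the first part of \cite{geisser} also invokes the
flattening theorem of Raynaud and Gruson \cite{rg}.

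We use none of these results. We show, for all hyperenvelopes
$Y_\bullet\to Y$ at once, that if the cone of the augmentation has no
homology below a given degree, then it has none in that degree. There are
two steps. A class in the lowest degree lifts to the base change
$Y_\bullet\times_YY_0$, and there it vanishes because of the bisimplicial
scheme
$$W_{p,q}=Y_{p+q+1}\times_{Y_q}Y_{q+1}.$$
The only homotopies are degeneracy maps of $Y_\bullet$. The only geometric
constructions are the closure of a graph and the zero scheme of a binary
form.

The ingredients have well-known sources. The object $W$ is built from
Illusie's d\'ecalage \cite[VI.1]{illusie}, in the manner of Quillen's proof
of Theorem~A \cite[\S1]{quillen}. It is motivated by the fact that a
connected space is one step more connected than its loop space; compare
\cite[\S6.5.1]{htt}. The noetherian induction in Proposition \ref{onto}
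follows \cite[Lemma 5.8]{sv} and \cite[Prop.~2.3]{geisser}, and our use of
binary forms is the simplest case of the classical method of flattening by
a map to a Hilbert scheme. Passing the hypotheses on $\f$ to total
complexes is done as in \cite[Prop.~3.1]{geisser}. What we have not seen
elsewhere is the induction by means of $W$, which takes the place of both
\v Cech descent and the tower.

The theorems are usually applied in the following form.

\begin{corollary}\label{ss}
In the situation of either theorem there is a spectral sequence
$$E^1_{p,q}=H_q\f(X_p)\Rightarrow H_{p+q}\f(X).$$
\end{corollary}

\section{Simplicial schemes and covers}
We treat both theorems together. In the \emph{cdh case}, ``cover'' and
``hypercover'' mean proper cdh-cover and hyperenvelope. In the \emph{ldh
case} they mean proper ldh-cover and $l$-hyperenvelope. Covers are stable
under composition and base change. (For base change in the ldh case, note
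that a finite algebra of dimension prime to $l$ over a field has a residue
field of degree prime to $l$.) Hence hypercovers are stable under base
change.

We regard an augmented simplicial scheme $Y_\bullet\to Y$ as a
contravariant functor $\sigma\mapsto Y_\sigma$ on finite totally ordered
sets, with $Y_\emptyset=Y_{-1}=Y$. A \emph{simplicial complex} is a
non-empty collection $A$ of subsets of such a set which is closed under
passing to subsets. Put
$$Y(A)=\lim_{\sigma\in A}Y_\sigma ,$$
the limit being taken along the face maps. For $\sigma\neq\emptyset$, let
$\partial\sigma$ be the complex of proper subsets of $\sigma$. Then
$Y(\partial[n])$, the scheme of compatible families of faces of an
$n$-simplex, is $(\cosk_{n-1}Y_\bullet)_n$. Thus $Y_\bullet\to Y$ is a
hypercover if and only if all the maps $Y_\sigma\to Y(\partial\sigma)$ are
covers. The next lemma is standard; see for instance \cite[\S2.2]{gs}.

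\begin{lemma}\label{sub}
If $Y_\bullet\to Y$ is a hypercover and $A\subseteq B$ are simplicial
complexes, then $Y(B)\to Y(A)$ is a cover. In particular, each $Y_n$ is
proper over $Y$.
\end{lemma}

\begin{proof}
Adding the missing sets in order of size, we may assume that
$B=A\cup\{\sigma\}$ with $\sigma\notin A$ and $\partial\sigma\subseteq A$.
Then $Y(B)=Y(A)\times_{Y(\partial\sigma)}Y_\sigma$. For the last assertion,
take $A=\{\emptyset\}$ and let $B$ consist of all subsets of $[n]$.
\end{proof}

An \emph{extra degeneracy} of an augmented simplicial scheme
$S_\bullet\to S_{-1}$ is a family of maps $s:S_n\to S_{n+1}$, $n\geq-1$,
satisfying one of the following two sets of identities (where
$0\leq i\leq n$):
$$d_0s=\id,\quad d_{i+1}s=sd_i\qquad\text{or}\qquad
d_{n+1}s=\id,\quad d_is=sd_i.$$
For any functor $M$ to abelian groups, $M(s)$, respectively
$(-1)^{n+1}M(s)$, is then a contracting homotopy of the complex
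$\cdots\to M(S_0)\to M(S_{-1})\to0$.

Given $Y_\bullet\to Y$ and finite totally ordered sets $I$ and $J$, we add
a point $e$, order $\{e\}\sqcup I\sqcup J$ by $e<I<J$, and define
$$W_{I,J}=Y_{I\sqcup J}\times_{Y_J}Y_{\{e\}\sqcup J}.$$
This is a contravariant functor of $(I,J)$. In other words, it is a
bisimplicial scheme $W_{p,q}=Y_{p+q+1}\times_{Y_q}Y_{q+1}$, $p,q\geq-1$,
augmented in both directions. Its corner is
$$\begin{CD}
Y_1@<<< Y_1\times_{Y_0}Y_1@<<< Y_2\times_{Y_0}Y_1@<<<\cdots\\
@VVV @VVV @VVV\\
Y_0@<<< Y_0\times_{Y}Y_0@<<< Y_1\times_{Y}Y_0@<<<\cdots
\end{CD}$$
and its bottom row $q=-1$ is $Y_\bullet\times_YY_0\to Y_0$.

\begin{lemma}\label{W}
Let $Y_\bullet\to Y$ be a hypercover.
\begin{enumerate}
\item The rows $q\geq0$ of $W$, and the column $p=-1$, have extra
degeneracies.
\item Every column $W_{p,\bullet}\to W_{p,-1}$ is a hypercover.
\end{enumerate}
\end{lemma}

\begin{proof}
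(1) Row $q$ is the base change along $Y_{q+1}\to Y_q$ of the augmented
simplicial $Y_q$-scheme $p\mapsto Y_{p+q+1}$, whose faces are
$d_0,\dots,d_p$. If $q\geq0$, we have the degeneracy
$s_{p+1}:Y_{p+q+1}\to Y_{p+q+2}$, which repeats the first vertex of $J$. It
is a map over $Y_q$ with $d_{p+1}s_{p+1}=\id$ and $d_is_{p+1}=s_pd_i$ for
$i\leq p$, as required.

The column $p=-1$ is $q\mapsto Y_{q+1}$, with faces $d_1,\dots,d_{q+1}$.
Here we use $s_0$, which satisfies $d_1s_0=\id$ and $d_{i+1}s_0=s_0d_i$ for
$i\geq1$.

(2) Fix $I$, and let $\Sigma$ be the simplicial complex consisting of
$\{e\}$ and all subsets of $I$. Then
$W_{I,\tau}=\lim_{\rho\in\Sigma}Y_{\rho\sqcup\tau}$. For a complex $B$ of
subsets of $J$ we therefore have
$$\lim_{\tau\in B}W_{I,\tau}=Y(\Sigma*B),\qquad\text{where }
\Sigma*B=\{\rho\sqcup\tau\mid\rho\in\Sigma,\ \tau\in B\}.$$
Let $J\neq\emptyset$, and write $2^J$ for the complex of all subsets of
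$J$. The map $W_{I,J}\to\lim_{\tau\in\partial J}W_{I,\tau}$ is
$Y(\Sigma*2^J)\to Y(\Sigma*\partial J)$, which is a cover by Lemma
\ref{sub}.
\end{proof}

All the geometry that we need is in the following statement.

\begin{proposition}\label{onto}
Let $Y$ be a noetherian scheme, and $h$ a covariant functor from proper
$Y$-schemes to abelian groups with $h(\emptyset)=0$. Assume that
\begin{enumerate}
\item[(i)] $h(T')\oplus h(Z)\to h(T)$ is onto for every abstract blow-up
square \eqref{square};
\item[(ii)] in the ldh case, $h(T')\to h(T)$ is onto for every finite flat
$T'\to T$ of degree prime to $l$.
\end{enumerate}
Then $h(V)\to h(Y)$ is onto for every cover $V\to Y$.
\end{proposition}

\begin{proof}
Call a proper $Y$-scheme $T$ \emph{good} if the image of $h(T)$ in $h(Y)$
lies in the image of $h(V)$, and \emph{bad} otherwise. A scheme which maps
over $Y$ to a good scheme is good. In (i), $T$ is good if $T'$ and $Z$ are,
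and in (ii), $T$ is good if $T'$ is.

Suppose that $Y$ is bad. By noetherian induction, applied to the covers
$V\times_YZ\to Z$, we may assume that all closed subschemes $Z\neq Y$ are
good. Then $Y$ is non-empty, and it is reduced by (i) with $Z=Y_{\rm red}$
and $T'=\emptyset$. By (i) again, it is not a union $T'\cup Z$ of two
smaller closed subschemes. So $Y$ is integral; let $K$ be its function
field. A proper $Y$-scheme with empty generic fiber is good, because it
maps to a closed subscheme $Z\neq Y$.

A \emph{model} of a finite extension $E/K$ is an integral proper $Y$-scheme
with generic fiber $\Spec E$. We claim:
\begin{enumerate}
\item[$(*)$] If $E$ has a bad model, then any $Y$-morphism $\Spec E\to S$
to a proper $Y$-scheme extends to some bad model of $E$.
\end{enumerate}
Indeed, let $T$ be a bad model. The morphism extends to a non-empty open
$U\subseteq T$. Let $T'\subseteq T\times_YS$ be the reduced closure of its
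graph. Then $T'\to T$ is proper and an isomorphism over $U$, so $T'$ is a
model of $E$, and it maps to $S$. The reduced complement $Z=T-U$ has empty
generic fiber, hence is good. By (i), $T'$ is bad.

Choose a point of $V$ above $\Spec K$ as in the definition of a cover, and
let $L$ be its residue field. No bad scheme maps to $V$, so by $(*)$ the
field $L$ has no bad model. On the other hand, $Y$ is a bad model of $K$.
In the cdh case $L=K$, and this is a contradiction.

In the ldh case, let $E$ be maximal among the subextensions of $L/K$ which
have a bad model, and pick $\alpha\in L-E$. Its minimal polynomial over $E$
has degree $d$ prime to $l$, and the coefficients define a point
$\Spec E\to\PP^d_Y$. By $(*)$, this point extends to a map $T\to\PP^d_Y$
with $T$ a bad model of $E$. Consider
$$D=\Big\{\sum_{i=0}^d a_ix^iy^{d-i}=0\Big\}\subseteq
\PP^d_Y\times_Y\PP^1_Y .$$
The form is non-zero on each fiber over $\PP^d_Y$. So $D$ is a relative
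effective Cartier divisor, finite and flat of degree $d$ over $\PP^d_Y$.
Its pull-back $T'\to T$ is finite and flat of degree $d$ with generic fiber
$\Spec E(\alpha)$. By flatness $T'$ is integral, hence a model of
$E(\alpha)$, and by (ii) it is bad. This contradicts the maximality of $E$.
\end{proof}

\section{Proof of the main theorem}
For an augmented simplicial scheme $Y_\bullet\to Y_{-1}$ of proper
$X$-schemes, let $C(Y_\bullet)$ be the total complex of
$$\cdots\to\f(Y_1)\to\f(Y_0)\to\f(Y_{-1}),$$
with $\f(Y_p)_j$ in degree $p+j$. (Every $X$-morphism between proper
$X$-schemes is proper, so $\f$ applies.) Up to a shift, $C(Y_\bullet)$ is
the cone of the augmentation. Theorems \ref{main1} and \ref{main2}
therefore follow if we prove, for every $m$:
\begin{enumerate}
\item[$(P_m)$] $H_mC(Y_\bullet)=0$ for every proper $X$-scheme $Y$ and
every hypercover $Y_\bullet\to Y$.
\end{enumerate}

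We shall filter total complexes by one of their indices. These filtrations
are finite in each degree, so $H_m$ of the total complex vanishes if $H_m$
of each graded piece does. For example, filtering by $j$ shows that
$C(Y_\bullet)$ is acyclic when there is an extra degeneracy.

The statement $(P_m)$ is trivial for $m<-1$. Assume $(P_i)$ for all $i<m$,
and fix a hypercover $Y_\bullet\to Y$ of a proper $X$-scheme. For $T$
proper over $Y$, put
$$G(T)=C(Y_\bullet\times_YT),\qquad h(T)=H_mG(T).$$
We show that $h(Y_0)\to h(Y)$ is onto and that $h(Y_0)=0$. This gives
$h(Y)=0$, which is $(P_m)$.

\subsection{Lifting to $Y_0$}\label{lift}
It suffices to check the hypotheses of Proposition \ref{onto}. A constant
augmented simplicial scheme has an extra degeneracy, so $h(\emptyset)=0$.

(i) An abstract blow-up square remains one after applying $Y_p\times_Y-$.
Filtering by $p$ and using \eqref{mv}, we see that the total complex of
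$G(Z')\to G(T')\oplus G(Z)\to G(T)$ is acyclic. This gives an exact
sequence
$$h(T')\oplus h(Z)\to h(T)\to H_{m-1}G(Z'),$$
whose last term is zero by $(P_{m-1})$.

(ii) In the ldh case, let $f:T'\to T$ be finite and flat of degree prime to
$l$. By compatibility with base change, the pull-backs along
$Y_p\times_YT'\to Y_p\times_YT$ form a chain map $f^*:G(T)\to G(T')$. The
composite $f_*f^*$ is a quasi-isomorphism on each $\f(Y_p\times_YT)$, hence
on $G(T)$. So $f_*:h(T')\to h(T)$ is onto.

\subsection{Vanishing over $Y_0$}
By Lemma \ref{sub}, the schemes $W_{p,q}$ are proper over $X$. Let $N$ be
the total complex of the $\f(W_{p,q})$ for $p,q\geq-1$, with
$\f(W_{p,q})_j$ in degree $p+q+j+1$.

Filter $N$ by rows. The row $q=-1$ is the subcomplex $G(Y_0)$, and the
other rows are acyclic by Lemma \ref{W}(1). Hence $h(Y_0)\cong H_mN$.

Now filter $N$ by columns. In degree $m$, the $p$th graded piece has
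homology
$$H_{m-p-1}\,C(W_{p,\bullet}).$$
For $p=-1$ this is zero by Lemma \ref{W}(1). For $p\geq0$ it is zero by
$(P_{m-p-1})$, since the column is a hypercover by Lemma \ref{W}(2). Hence
$H_mN=0$, and so $h(Y_0)=0$. This completes the induction, and with it the
proof of Theorems \ref{main1} and \ref{main2}. \qed

\section{Applications and remarks}
\subsection{Spectral sequences}
\begin{proof}[Proof of Corollary \ref{ss}]
Filtering $\f(X_\bullet)$ by the simplicial degree gives a first quadrant
spectral sequence with the stated $E^1$-term. The theorems identify its
abutment with the homology of $\f(X)$.
\end{proof}

In \cite[\S4]{geisser} this is applied to cycle complexes, to obtain
descent spectral sequences for motivic homology, motivic Borel--Moore
homology and higher Chow groups. Those deductions use the two theorems only
through their statements, and we do not repeat them.

\subsection{The hypotheses}
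The following remarks are not needed for the proof above.

\begin{remark}\label{rem1}
In \cite{geisser}, the hypothesis on \eqref{mv} is phrased as the existence
of a distinguished triangle. The triangle has to be the one induced by the
square, as we have assumed, since an arbitrary connecting map does not
suffice. Let $X$ be a nodal cubic over $\mathbb C$, and let $\f(T)$ be the
rational Borel--Moore homology of $T(\mathbb C)$, with zero differential.
The Mayer--Vietoris sequences are exact triangles of graded vector spaces,
and these are distinguished. The \v Cech nerve of the normalization
$\PP^1\to X$ is a hyperenvelope. But on $H_1$ its augmentation factors
through $H_1\f(\PP^1)=0$, whereas $H_1\f(X)=\Q$.
\end{remark}

\begin{remark}\label{rem2}
Theorem \ref{main2} remains true if the pull-backs exist, and are
compatible with base change, only on homology. Only step (ii) of
\S\ref{lift} changes. Let $T'_\bullet\to T$ be the \v Cech nerve of $f$.
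For fixed $p$ and $j$, the augmented complex $H_j\f(Y_p\times_YT'_\bullet)$
is a retract of $H_j\f(Y_p\times_YT'_\bullet\times_TT')$. The latter is
exact, because the diagonal gives an extra degeneracy, so the former is
exact too (compare \cite[Lemma 2.1.8]{kelly}). Thus the total complex of
$\cdots\to G(T'_1)\to G(T'_0)\to G(T)$ is acyclic. By the induction
hypothesis, none of its terms has homology below degree $m$. It follows
that $H_mG(T'_0)\to H_mG(T)$ is onto.
\end{remark}

\end{document}
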